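\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Positive linear maps on $2\times 2$ matrices\\ with the largest number of zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every $n\ge3$ we construct a positive linear map $M_2(\C)\to M_n(\C)$ whose biquadratic form has exactly $N(n)=\lfloor 3n^2/4\rfloor-n+2$ zeros. For even $n$ this is the largest possible finite number of zeros, and for odd $n$ at most one more is possible. For $n\ge6$ the maps are indecomposable and span exposed rays of the cone of positive maps. The same counts hold for nonnegative polynomials of degree $n$ on the sphere, so Petrovsky's bound on the sphere is attained in every even degree $n\ge4$. As an application, we show that for even $n\ge6$ the maximal length of a separable symmetric state of $n$ qubits is exactly $N(n)$.\\

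{\bf Math. subj. class.:} 14P25, 15A86, 15B48, 44A60, 81P40
\end{abstract}

\section{Introduction}

\textbf{Notation}\hspace{3mm}
A linear map $\Phi\colon M_2(\C)\to M_n(\C)$ is \textit{positive} when the Hermitian biquadratic form
$$p_\Phi(x,y)=y^*\Phi(xx^*)y,\qquad (x,y)\in\PP^1(\C)\times\PP^{n-1}(\C),$$
is nonnegative. The zeros of $p_\Phi$ are called the \textit{zeros} of $\Phi$. A positive map is \textit{decomposable} if it is a sum of maps of the forms $Z\mapsto BZB^*$ and $Z\mapsto BZ^TB^*$.

Let $\cP_n$ be the space of real polynomials of degree at most $n$ on the sphere $S^2=\PP^1(\C)$. Equivalently, $\cP_n$ is the space of Hermitian forms of bidegree $(n,n)$ in $x\in\C^2$. In an affine coordinate $z$, such a form is
$$f(z,w)=\sum_{a,b=0}^n f_{ab}z^aw^b,\qquad f_{ba}=\overline{f_{ab}},$$
evaluated at $w=\bar z$. The equation $f(z,w)=0$ defines a complex curve in $\PP^1\times\PP^1$. It is invariant under the conjugation $(z,w)\mapsto(\bar w,\bar z)$, and its real points are the zeros of $f$ on $S^2$. We put
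$$N(n)=\left\lfloor\frac{3n^2}{4}\right\rfloor-n+2,\qquad
U(n)=\begin{cases}N(n)&\mbox{for even }n,\\ N(n)+1&\mbox{for odd }n.\end{cases}$$
Thus $N(2k)=3k^2-2k+2$ and $N(2k+1)=3k^2+k+1$. For $n=3,\dots,8$ the values of $N(n)$ are $5,10,15,23,31,42$.\\

\noindent
\textbf{Background}\hspace{3mm}
Zeros govern the faces of the cone of positive maps, and a map with many zeros tends to be extremal. The problem of maximizing the finite number of zeros of a nonnegative form goes back to Choi, Lam and Reznick~\cite{CLR}. For positive maps on real symmetric $3\times3$ matrices, Quarez~\cite{Q} proved that this number is at most 10. Buckley and \v Sivic~\cite{BS} attained the bound and used their examples to produce extremal positive maps on complex matrices. Extremality in that format is studied further in~\cite{BRSS}.

We consider the same problem for complex maps on $M_2(\C)$, with output of arbitrary size. These maps are the entanglement witnesses of a qubit and an $n$-level system. They are all decomposable for $n\le3$, but not for $n\ge4$~\cite{W}. The dual problem concerns the \textit{length} of a separable state, which is the least number of pure product states needed to write it as a mixture~\cite{CD}. Ha and Kye~\cite{HK} found states on $\C^2\otimes\C^4$ with a unique decomposition into ten pure product states.

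The determinant of $\Phi(xx^*)$ is a nonnegative element of $\cP_n$, so we are led to real curves with finitely many real points. The basic restriction on such curves is Petrovsky's inequality~\cite{P}. They were studied systematically by Brugall\'e, Degtyarev, Itenberg and Mangolte~\cite{BDIM}. In the plane, these authors construct curves of degree $2k$ with about $\frac43k^2$ real points, while the bound is about $\frac32k^2$. On the sphere, they give upper bounds of Petrovsky type and sharp examples of low degree. We know of no published construction on the sphere that reaches the upper bound for large $n$, even asymptotically.\\

\noindent
\textbf{Contributions}\hspace{3mm}
For every $n\ge3$ we construct a nonnegative polynomial in $\cP_n$ (Theorem~\ref{thmpoly}) and a positive map $M_2(\C)\to M_n(\C)$ (Theorem~\ref{thmmaps}) with exactly $N(n)$ zeros. By Theorem~\ref{thmupper}, a finite number of zeros never exceeds $U(n)$. This determines the maximum for all even $n\ge4$, and determines it up to one for odd $n$. For $n\ge6$ our maps are exposed and indecomposable (Theorem~\ref{thmexposed}).

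The zeros give separable states on $\C^2\otimes\C^n$ with a unique decomposition of length $N(n)$ (Corollary~\ref{corlength}). For even $n\ge6$ we also find the exact maximal length of a separable symmetric $n$-qubit state. This is the number of nodes needed, in the worst case, by a positive cubature formula of degree $n$ on $S^2$ (Theorem~\ref{thmlength}).

The upper bound follows Petrovsky's residue method, and for even $n$ it is classical. The main work is the construction. As in Hilbert's method~\cite{H}, we perturb a square $h^2$. The curve $h=0$ is rational and all its nodes are isolated real points, like the rational Harnack curves of~\cite{KO}. Its parametrization has widely separated scales, an idea taken from Viro's patchworking~\cite{V}. The decisive step is Lemma~\ref{lemq}. It gives a perturbation which has the largest possible number of double zeros on the real branch of the curve and is \textit{negative} at every node. Each node then produces a further zero, without using up any of the double zeros.

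\section{An upper bound on the number of zeros}

\begin{thm}\label{thmupper}
A nonnegative $f\in\cP_n$ with finitely many zeros has at most $U(n)$ zeros. The same holds for a positive map $M_2(\C)\to M_n(\C)$.
\end{thm}

\begin{proof}
If $\Phi$ has finitely many zeros, then every $\Phi(xx^*)$ has a kernel of dimension at most one. The zeros of $\Phi$ then correspond bijectively to those of $\det\Phi(xx^*)\in\cP_n$. So it is enough to treat $f$. The cases $n\le1$ are trivial.

Let $f$ have $Z$ zeros, and choose the coordinate $z$ so that $\infty$ is not one of them. Since $f(z,\bar z)$ has finitely many critical values, it has no other critical point near a zero. Hence $\{f\le\eps\}\subset\C$ is a union of $Z$ disjoint discs for small $\eps>0$. Let $F\in\cP_n$ be a small generic perturbation of $f-\eps$. Then $\{F\le0\}$ also consists of $Z$ discs.

The derivatives $F_z$ and $F_w$ have bidegrees $(n-1,n)$ and $(n,n-1)$. By genericity, $F_z$ is irreducible and the two curves meet transversally in a set $\Sigma\subset\C^2$ of $n^2+(n-1)^2$ points. They do not meet at infinity, and $F\neq0$ on $\Sigma$. Put $J=F_{zz}F_{ww}-F_{zw}^2$ and consider
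$$\mathcal Q(q)=\sum_{P\in\Sigma}\frac{F(P)\,q(P)^2}{J(P)}.$$
This is a nondegenerate quadratic form on the real space of functions $q\colon\Sigma\to\C$ that commute with conjugation. The space has dimension $|\Sigma|$.

A pair of conjugate points contributes $0$ to the signature of $\mathcal Q$. At a real point, $J$ is $-\frac14$ times the Hessian determinant of $F$ in real coordinates. By the Poincar\'e--Hopf theorem, the signs of the Hessian determinant add up to $1$ over $\C$ and to $Z$ over $\{F<0\}$. So $\mathcal Q$ has signature $2Z-1$. If $\mathcal Q$ vanishes on a subspace of dimension $\iota$, it follows that
\begin{equation}\label{eq:sign}
2Z-1\le 2n^2-2n+1-2\iota .
\end{equation}

The global residue theorem on $\PP^1\times\PP^1$~\cite[Chapter 5]{GH}, applied to $G\,dz\wedge dw/(F_zF_w)$, gives $\sum_\Sigma G/J=0$ for every $G$ of bidegree at most $(2n-3,2n-3)$. On $\Sigma$ the polynomial $nF$ agrees with $nF-zF_z$, which has bidegree at most $(n-1,n)$. It also agrees with $nF-wF_w$. Therefore
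\begin{equation}\label{eq:EJ}
\sum_\Sigma \frac{Fz^aw^b}{J}=0\quad\mbox{if } a,b\le n-2\mbox{ and }(a,b)\ne(n-2,n-2).
\end{equation}
Put $k=\lfloor n/2\rfloor$. A nonzero polynomial of bidegree at most $(k,k)$ meets the irreducible curve $F_z=0$ in at most $k(2n-1)<|\Sigma|$ points. So $\cP_k$ embeds into the space of functions on $\Sigma$.

For $n=2k$, equation~\eqref{eq:EJ} shows that $\mathcal Q$ vanishes on those $q\in\cP_{k-1}$ that have no term $z^{k-1}w^{k-1}$. Thus $\iota=k^2-1$, and \eqref{eq:sign} gives $Z\le3k^2-2k+2$.

For $n=2k+1$, take
$$q=q_0+z^k\alpha(w)+w^k\bar\alpha(z),$$
where $q_0\in\cP_{k-1}$, $\deg\alpha\le k-2$, and $\bar\alpha$ has the conjugate coefficients. By~\eqref{eq:EJ}, only the terms $z^{2k}\alpha(w)^2$ and $w^{2k}\bar\alpha(z)^2$ of $q^2$ contribute to $\mathcal Q(q)$. Hence $\mathcal Q(q)$ is the real part of a complex quadratic form in $\alpha\in\C^{k-1}$. Diagonalizing this form, we see that its real part vanishes on a real subspace of dimension $k-1$. Thus $\iota=k^2+k-1$, and \eqref{eq:sign} gives $Z\le3k^2+k+2$.
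\end{proof}

\section{A rational curve with isolated real nodes}
\label{sec:curve}

Fix $n\ge3$ and put
$$k=\left\lfloor\frac n2\right\rfloor,\quad r=\left\lfloor\frac{n-1}2\right\rfloor,\quad d=\left\lfloor\frac{n^2}2\right\rfloor,\quad \gamma=\left\lfloor\frac{(n-2)^2}4\right\rfloor .$$
Then $N(n)=d+\gamma+1$. Give the variables $u,v,Y$ the weights $1,1,2$. The forms of weight $\nu$ make up a space of dimension $\lfloor(\nu+2)^2/4\rfloor$. With $X=(X_0,X_1,X_2)=(u^2,uv,v^2)$, the forms of weight $2\nu$ are the forms of degree $\nu$ in $(X,Y)$ on the cone
$$X_0X_2=X_1^2\quad\mbox{in }\PP^3.$$
Its vertex is $o=(0,0,0,1)$.

For a large real number $\Lambda$, put $\mu=1/\Lambda$, $s_l=\Lambda^{2l}$ and $\rho_j=\Lambda^{2j+1}$. Define
$$a(t)=\prod_{l=1}^r(t+s_l),\qquad b(t)=\prod_{l=1}^r(t-s_l),\qquad
e(t)=\begin{cases}1+t^2/\rho_{k-1}^2&\mbox{for even }n,\\ 1&\mbox{for odd }n.\end{cases}$$
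Let $\Gamma$ be the curve on the cone parametrized by
\begin{equation}\label{eq:param}
X=e\cdot(a^2,ab,b^2),\quad Y=t^n,\qquad\mbox{that is,}\quad (u,v,Y)=(\sqrt e\,a,\sqrt e\,b,t^n).
\end{equation}
The only preimage of $\Gamma(0)$ is $t=0$, and $(a/b)'(0)\ne0$. So the parametrization is birational, and $\Gamma$ has degree $n$.

Let $h(u,v,Y)$ be the irreducible real equation of $\Gamma$, of weight $n'$ say. The Hilbert polynomial of $\Gamma$ is
$$(\nu+1)^2-\left\lfloor\frac{(2\nu-n'+2)^2}{4}\right\rfloor=n'\nu+1-\left\lfloor\frac{(n'-2)^2}4\right\rfloor .$$
Hence $h$ has weight $n$, and $\Gamma$ has arithmetic genus $\gamma$. The degree of $h$ in $Y$ is $r$, because $a/b$ has degree $r$.

Put $m_j=n-2j$, and note that $\sum_{j=1}^{k-1}(m_j-1)=\gamma$.

\begin{lem}\label{lemnodes}
For large $\Lambda$ there are $\gamma$ points
$$z_{jl}=\rho_j\left(\exp(\pi i l/m_j)+O(\mu)\right),\qquad 1\le j\le k-1,\quad 1\le l\le m_j-1,$$
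such that $\Gamma$ is obtained from $\PP^1$ by gluing each $z_{jl}$ to $\bar z_{jl}$ in an ordinary node. For even $n$, the node given by $z_{k-1,1}=i\rho_{k-1}$ is the vertex $o$.
\end{lem}

\begin{proof}
Let $1\le j\le r-1$ and $t=\rho_j\tau$, with $\tau$ in a compact subset of $\C\setminus\{0\}$. Then
$$\frac ab=\pm\left(1+2\mu(\tau+\tau^{-1})+O(\mu^2)\right),\qquad \frac{t^n}{eb^2}=C\tau^{m_j}(1+O(\mu)),$$
with a real constant $C\neq0$, and the error terms are analytic in $\mu$. The condition that both functions are real is therefore a small perturbation of the system
$$\operatorname{Im}(\tau+\tau^{-1})=0,\qquad\operatorname{Im}\tau^{m_j}=0.$$
This system has the nondegenerate solutions $\tau=\exp(\pi il/m_j)$, and the implicit function theorem gives the points $z_{jl}$. The point $\Gamma(z_{jl})$ is real, so it equals $\Gamma(\bar z_{jl})$.

For odd $n$ this covers all $j\le k-1$. For even $n$ the index $j=k-1$ remains. Here $m_j=2$, and both roots $\pm i\rho_{k-1}$ of $e$ are mapped to $o$.

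The nodal curve obtained by gluing the $\gamma$ pairs maps birationally onto $\Gamma$ and has the same arithmetic genus. So it is isomorphic to $\Gamma$.
\end{proof}

Thus $\Gamma(\R)$ consists of a smooth circle, which we call the \textit{branch}, and $\gamma$ isolated points. At a node different from $o$, the Hessian of $h$ is definite.

Next we describe $h$ near $o$. For odd $n$, the coefficient of $Y^k$ in $h$ is a nonzero linear form in $u,v$, and the branch passes through $o$ at $t=\infty$. For even $n$, the branch avoids $o$, and
\begin{equation}\label{eq:L}
h=Y^{k-1}L(X)+O(|X|^2)
\end{equation}
with a nonzero linear form $L$. Substituting~\eqref{eq:param} shows that $L(u^2,uv,v^2)$ vanishes at $u/v=(a/b)(i\rho_{k-1})$. This number is not real, since its argument $-2\sum_l\arctan(s_l/\rho_{k-1})$ is small and nonzero. Hence $L$ does not vanish on the real cone, except at $X=0$.

We compare values at $z_{jl}$ and $\bar z_{jl}$ by means of
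$$\kappa=e^kb^n\ \mbox{ at the nodes different from }o,\qquad \kappa=t^{nk}\ \mbox{ at the node }o.$$
These are the restrictions to $\Gamma$ of $v^n$ and $Y^k$. If a real form of weight $n$ restricts to $P(t)$ under~\eqref{eq:param}, then $P/\kappa$ evaluated at $z_{jl}$ is the value of the form at the corresponding node. For weight $2n$ the same holds with $P/\kappa^2$.

\begin{lem}\label{lemres}
The restrictions of the real forms of weight $n$ are exactly the real polynomials $P$ of degree at most $d$ for which $P/\kappa$ is real at all $z_{jl}$. The restrictions of the real forms of weight $2n$ are exactly the real polynomials $P$ of degree at most $n^2$ for which $P/\kappa^2$ is real at all $z_{jl}$.
\end{lem}

\begin{proof}
Restrictions have these properties. Since $2\gamma\le d+1$, the two spaces of polynomials have dimensions $d+1-\gamma$ and $n^2+1-\gamma$. The kernel of the restriction consists of the multiples of $h$. So the images have dimensions
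$$\lfloor(n+2)^2/4\rfloor-1\qquad\mbox{and}\qquad(n+1)^2-\lfloor(n+2)^2/4\rfloor,$$
which are the same two numbers.
\end{proof}

\begin{lem}\label{lemq}
For large $\Lambda$ there is a real polynomial $q$ of degree $d$, with $d$ simple real roots, such that $q/\kappa$ is purely imaginary and nonzero at every $z_{jl}$.
\end{lem}

\begin{proof}
Fix a real polynomial $q_0$ of degree $n$ with $n$ simple nonzero real roots. For $1\le j\le k-1$, fix a real polynomial $R_j$ of degree $m_j-1$ whose roots are real, simple and outside $[-2,2]$. For a real polynomial $S_j$ of degree at most $m_j-2$, put
$$q_j(\tau)=\tau^{m_j}\left[(\tau-\tau^{-1})R_j(\tau+\tau^{-1})+S_j(\tau+\tau^{-1})\right].$$
This polynomial has degree $2m_j$, and its leading and constant coefficients do not depend on $S_j$. For $S_j=0$, and hence for small $S_j$, it has $2m_j$ simple nonzero real roots. Define
$$q(t)=\prod_{j=0}^{k-1}q_j(t/\rho_j)\ \mbox{ for even }n,\qquad q(t)=(1-t/\rho_k)\prod_{j=0}^{k-1}q_j(t/\rho_j)\ \mbox{ for odd }n.$$
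In both cases $\deg q=d$. For large $\Lambda$ and small $S_j$, all roots of $q$ are real and simple.

Let $t=\rho_j\tau$. Up to a factor $1+O(\mu)$, the factors of $q$ with index less than $j$ equal their leading terms, and those with index greater than $j$ equal their constant terms. For $j\le r-1$ we also have $\kappa=C\tau^{jn}(1+O(\mu))$. Since
$$n+2\sum_{l=1}^{j-1}m_l-jn=(j-1)m_j,$$
we obtain
\begin{equation}\label{eq:phase}
q/\kappa=C_j\,\tau^{(j-1)m_j}\left(q_j(\tau)+O(\mu)\right),
\end{equation}
where $C_j\neq0$ is real and independent of $S_1,\dots,S_{k-1}$. For even $n$ and $j=k-1$ we have $\kappa=t^{d}$, and \eqref{eq:phase} holds with $\tau^{-4}=\tau^{-2m_j}$ in place of $\tau^{(j-1)m_j}$.

At $\tau=e^{i\theta}$ with $\theta=\pi l/m_j$, we have $\tau^{m_j}=\pm1$. So in all cases the value of $q/(C_j\kappa)$ at $z_{jl}$ is
$$\pm\left[2i\sin\theta\;R_j(2\cos\theta)+S_j(2\cos\theta)\right]+O(\mu).$$
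Setting the real parts equal to zero gives $\gamma$ equations in the $\gamma$ coefficients of the $S_j$. They are analytic in $\mu$. For $\mu=0$ they form an invertible homogeneous linear system, because the numbers $2\cos(\pi l/m_j)$, $1\le l\le m_j-1$, are distinct. The implicit function theorem gives a solution with $S_j=O(\mu)$. The imaginary parts do not vanish, since $R_j$ has no roots in $[-2,2]$.
\end{proof}

From now on $\Lambda$ is fixed. By Lemmas~\ref{lemres} and~\ref{lemq}, there is a real form $g$ of weight $2n$ that restricts to $q^2$. It is nonnegative on the branch, has $d$ double zeros there, and is negative at all $\gamma$ nodes. For odd $n$ we have $\deg q^2=n^2-1$, so $g$ has no term $Y^n$.

\section{Nonnegative polynomials with $N(n)$ zeros}

We call a zero of a nonnegative function \textit{nondegenerate} if the Hessian there is positive definite. The following lemma keeps such zeros under perturbation.

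\begin{lem}\label{lemift}
Let $F_{\alpha,\eps}$ be smooth functions on a compact manifold, possibly disconnected and with boundary. Assume that they depend smoothly on $\alpha\in\R^M$, with all derivatives continuous in $\eps\ge0$. Suppose that $F_{0,0}\ge0$, that its zeros $p_1,\dots,p_Z$ are interior and nondegenerate, and that $\alpha\mapsto(F_{\alpha,0}(p_i))_i$ is a submersion at $0$.

Then for small $\eps>0$ there is $\alpha=\alpha(\eps)$, tending to $0$ with $\eps$, such that $F_{\alpha,\eps}\ge0$ has exactly $Z$ zeros. They are nondegenerate, and the submersion property holds at them.
\end{lem}

\begin{proof}
Near $p_i$ the function $F_{\alpha,\eps}$ has a unique minimum, which is nondegenerate. Away from these neighbourhoods it is positive. The derivative in $\alpha$ of the $i$-th minimal value is the value of $\partial_\alpha F_{\alpha,\eps}$ at the minimum. By the implicit function theorem, all $Z$ minimal values can be made equal to $0$.
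\end{proof}

For $\delta>0$, the quadric
$$Q_\delta\colon\ X_0X_2-X_1^2=\delta Y^2$$
is an ellipsoid in the chart $X_0+X_2=1$. Forms of degree $n$ in $(X,Y)$ restrict on it to the elements of $\cP_n$. We extend forms from the cone to $\PP^3$ by a fixed linear map. Away from $o$, the quadrics $Q_\delta$ converge smoothly to the cone as $\delta\to0$.

\begin{thm}\label{thmpoly}
For every $n\ge3$ there is a nonnegative $f\in\cP_n$ with exactly $N(n)$ zeros. The zeros are nondegenerate, and the evaluations at them are linearly independent on $\cP_n$. For $n\ge5$ the polynomial $f(z,w)$ is irreducible over $\C$.
\end{thm}

\begin{proof}
By Lemma~\ref{lemres}, a form of weight $n$ can take arbitrary real values at the nodes. Choose such a form $\omega$ as follows. At each node $p\ne o$, let $\omega(p)^2=-g(p)$, with $\omega(p)$ of the same sign as $h$ near $p$. For even $n$, let $\omega(o)=0$. Consider
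\begin{equation}\label{eq:f}
f=(h+\eps\omega)^2+\eps^2g .
\end{equation}
The parameters $\alpha$ of Lemma~\ref{lemift} are the variations of $\omega$ and $g$. For odd $n$ we keep $g$ free of the term $Y^n$.

The surface on which we study $f$ depends on the parity of $n$.
\begin{itemize}
\item For even $n$, it is $Q_\delta(\R)$ with $\delta=c\eps^2$. Here $c=-g(o)>0$ is computed from the unvaried $g$.
\item For odd $n$, it is the real cone with its vertex blown up. This is the cylinder $u^2+v^2=1$, with $(u,v)$ taken up to sign, completed by a circle at $Y=\infty$. Near that circle we divide $h,\omega$ by $Y^k$ and $g,f$ by $Y^{2k}$. The branch crosses the circle transversally, at a point where $g>0$ because $\deg q=d$.
\end{itemize}
After normalizing the forms by positive functions, there is a constant $C$ such that $f>0$ wherever $|h|\ge C\eps$. The remaining region is covered by bounded parts of the following rescaled charts. On each chart, $f/\eps^2$ converges smoothly to a model function as $\eps\to0$.
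\begin{enumerate}
\item[(i)] Along the branch, use the parameter $t$ and the normal coordinate $\sigma=h/\eps$. The model is $(\sigma+\omega(t))^2+g(t)$. It is nonnegative and has $d$ nondegenerate zeros, lying over the roots of $q$.
\item[(ii)] At a node $p\ne o$, choose analytic Morse coordinates $\xi$ with $h=\pm|\xi|^2$, and put $\xi=\sqrt\eps\,\zeta$. The model is
$$(|\zeta|^2+|\omega(p)|)^2+g(p)=|\zeta|^2\left(|\zeta|^2+2|\omega(p)|\right).$$
It has one nondegenerate zero.
\item[(iii)] At $o$, for even $n$, work in the chart $Y=1$. The form $L$ in~\eqref{eq:L} has no zeros on the real cone minus its vertex. So we may scale $h$ in advance and choose linear coordinates $(T,W)\in\R\times\R^2$ with $L=T$ and $X_0X_2-X_1^2=T^2-|W|^2$. On $Q_\delta$ near $o$, the function $|h|$ is at least a constant multiple of $|X|$. After $(T,W)$ is divided by $\eps$, the model is
$$(T+\omega(o))^2+g(o)=|W|^2\qquad\mbox{on the hyperboloid }T^2-|W|^2=c .$$
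It has two nondegenerate zeros, one on each sheet.
\end{enumerate}

We check the submersion condition. Since $d+2\gamma\le2d+1$, Lemma~\ref{lemres} allows us to vary independently the values of $g$ at the $d$ roots of $q$ and at the $\gamma$ nodes, using polynomials of degree at most $2d$. This controls the values in (i) and (ii). The two values in (iii) are $(\pm\sqrt c+\omega(o))^2+g(o)$, and they are controlled by $g(o)$ and $\omega(o)$. So Lemma~\ref{lemift} applies, and we fix a small $\eps>0$.

For even $n$ we obtain $d+(\gamma-1)+2=N(n)$ zeros on $Q_\delta(\R)$, as required.

For odd $n$ we obtain $d+\gamma$ zeros on the cylinder and none at $Y=\infty$. Hence
$$f=Y^{n-1}\ell(X)+O(|X|^2),$$
where the linear form $\ell$ is positive on the half-cone $X=(u^2,uv,v^2)\ne0$. On the sheet $X_0X_2-X_1^2=1$, $X_0+X_2>0$, the form $\ell$ has a unique minimum, which is nondegenerate. Let $\beta_0>0$ be the minimal value.

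Now consider $f+\eta\beta Y^n$ on $Q_{\eta^2}$ as $\eta\to0$, where $\beta$ is an additional parameter close to $\beta_0$. On compact parts of the cylinder this converges smoothly to $f$. Near the two ends of the ellipsoid, normalize $Y=\pm1$ with $X_0+X_2>0$. There the function is positive for $C\eta\le|X|\le1/C$, with a suitable constant $C$. After $X$ and the function are divided by $\eta$, it converges to $\ell(X)\pm\beta$ on the sheet. For $\beta=\beta_0$, one of these two models is positive and the other has one nondegenerate zero, whose value is controlled by $\beta$. A second application of Lemma~\ref{lemift} gives $d+\gamma+1=N(n)$ zeros on $Q_{\eta^2}(\R)$.

In both cases the parameters move the final polynomial inside $\cP_n$. So the submersion property shows that the evaluations at its zeros are independent.

It remains to prove irreducibility for $n\ge5$. Suppose that $f=f_1f_2$ with $f_i\in\cP_{n_i}$, $n_i\ge1$ and $n_1+n_2=n$. Each factor has finitely many zeros, and hence constant sign. Theorem~\ref{thmupper} gives
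$$\tfrac34n^2-n+\tfrac54\le N(n)\le U(n_1)+U(n_2)\le\tfrac34n^2-n+\tfrac92-\tfrac32n_1n_2,$$
which is false because $n_1n_2\ge4$. So the complex curve $f=0$ either is irreducible or has two components that are exchanged by conjugation.

For $n\ge5$ there is a node $p\ne o$. The complexification of model (ii) is $\zeta_1\zeta_2(\zeta_1\zeta_2+2|\omega(p)|)$, with conjugation $(\zeta_1,\zeta_2)\mapsto(\bar\zeta_2,\bar\zeta_1)$. Its zero set contains the circle
$$\zeta_1\zeta_2=-2|\omega(p)|,\qquad|\zeta_1|=|\zeta_2|,$$
which consists of smooth points and is invariant under conjugation. A smooth invariant annulus around this circle persists under the small perturbations above. So some component of the curve $f=0$ is invariant, and $f$ is irreducible.
\end{proof}

\section{Extremal positive maps on $M_2(\C)$}

We pass from polynomials to maps through the rational normal curve
$$V(x)=(x_0^{n-1},x_0^{n-2}x_1,\dots,x_1^{n-1})\in\C^n .$$
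The entries of $x\otimes V(x)$ include all monomials of degree $n$ in $x$. So there is a linear map $f\mapsto H_f$ from $\cP_n$ to the Hermitian $n\times n$ matrices of forms of bidegree $(1,1)$ such that
$$V(x)^*H_f(x)V(x)=f(x).$$
Let $B(x)$ be the $(n-1)\times n$ matrix given by $(B(x)y)_j=x_1y_j-x_0y_{j+1}$ for $0\le j\le n-2$. For every $x\ne0$ it has rank $n-1$, and its kernel is $\C V(x)$. By the Cauchy--Binet formula, $\adj(B^*B)=VV^*$.

\begin{thm}\label{thmmaps}
For every $n\ge3$ there is a positive map $\Phi\colon M_2(\C)\to M_n(\C)$ with exactly $N(n)$ zeros. The evaluations at these zeros are linearly independent on the Hermitian biquadratic forms. For $n\ge5$, the polynomial $\det\Phi(xx^*)$ is irreducible over $\C$.

Consequently, the largest finite number of zeros of a positive map $M_2(\C)\to M_n(\C)$ is $N(n)$ for even $n\ge4$. For odd $n$ it is $N(n)$ or $N(n)+1$.
\end{thm}

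\begin{proof}
Let $f$ be as in Theorem~\ref{thmpoly}. For $\tilde f\in\cP_n$ close to $f$, define a linear map $\Phi$ by
$$\Phi(xx^*)=B(x)^*B(x)+\eps H_{\tilde f}(x).$$
For $|x|=1$ and small $\eps$, all eigenvalues of this matrix but one are bounded below by a positive constant. The remaining eigenvalue is simple, and so it depends smoothly on $x$, $\tilde f$ and $\eps$. It equals
$$\eps\left(\tilde f(x)/|V(x)|^2+O(\eps)\right).$$
Apply Lemma~\ref{lemift} to this eigenvalue divided by $\eps$, with $\tilde f$ as the parameter. We find $\tilde f$ such that $\Phi(xx^*)$ is positive semidefinite for all $x$ and singular at exactly $N(n)$ points of $\PP^1(\C)$. Its kernel at each of them is one-dimensional.

As $\eps\to0$, the zeros $(x_i,y_i)$ of $\Phi$ converge to the points $(x,V(x))$ with $f(x)=0$. The evaluations at the limit points are independent by Theorem~\ref{thmpoly}. So the evaluations at $(x_i,y_i)$ are independent for small $\eps$.

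Finally, $\det\Phi(xx^*)=\eps(\tilde f+O(\eps))$, and irreducibility is an open condition. The last assertion follows from Theorem~\ref{thmupper}.
\end{proof}

\begin{thm}\label{thmexposed}
For $n\ge6$, the map $\Phi$ of Theorem~\ref{thmmaps} spans an exposed ray of the cone of positive maps. In particular, it is extremal and not decomposable.
\end{thm}

\begin{proof}
Let $\Psi$ be a positive map that vanishes at all zeros $(x_i,y_i)$ of $\Phi$. By positivity, $\Psi(x_ix_i^*)y_i=0$. We must show that $\Psi$ is a multiple of $\Phi$.

Regard $\Phi(xx'^T)$ and $\Psi(xx'^T)$ as matrices of forms of bidegree $(1,1)$ on $\PP^1\times\PP^1$. Let $D$ be the normalization of the irreducible curve $\det\Phi=0$. Since the determinant has no multiple factor, $\Phi$ has corank one at a general point of $D$. Its right and left kernels are spanned by nowhere vanishing vectors $y$ and $y'$ of sections of line bundles $\mathcal L$ and $\mathcal L'$ on $D$.

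On $D$, the matrix $\adj\Phi$ is a nonzero multiple of $yy'^T$, and its entries have degree $2n(n-1)$. Hence $\deg\mathcal L+\deg\mathcal L'\le2n(n-1)$. Conjugation exchanges the two kernels, so the two degrees are equal. The entries of $\Psi y$ are therefore sections of a line bundle of degree at most
$$n(n-1)+2n=n^2+n .$$

The curve $\det\Phi=0$ has only finitely many real points, so conjugation has no fixed point on $D$. Each $(x_i,\bar x_i)$ thus has at least two preimages in $D$. At these points $y$ is proportional to $y_i$, and $\Psi y$ vanishes. For $n\ge6$ we have
$$2N(n)\ge\tfrac32n^2-2n+\tfrac52>n^2+n,$$
so $\Psi y=0$ on $D$.

It follows that $\det\Phi$ divides $\Psi\adj\Phi$. Comparing bidegrees gives $\Psi=K\Phi$ for a constant matrix $K$. After a congruence we may assume that $\Phi(xx^*)=I$ for some $x$. Then $K$ is Hermitian, and it commutes with every $\Phi(xx^*)$ because $K\Phi(xx^*)$ is Hermitian. If $K$ were not scalar, $\Phi$ would be block diagonal and its determinant would be reducible. So $\Psi$ is a multiple of $\Phi$, and the sum of the evaluations at the zeros exposes the ray of $\Phi$.

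An extremal decomposable map sends every $xx^*$ to a matrix of rank at most one, and hence has infinitely many zeros. So $\Phi$ is not decomposable.
\end{proof}

\section{Lengths of separable states}

\begin{cor}\label{corlength}
For every $n\ge3$ there are separable states on $\C^2\otimes\C^n$ that have a unique decomposition into pure product states, with $N(n)$ terms.
\end{cor}

\begin{proof}
Let $(x_i,y_i)$ be the zeros of the map $\Phi$ of Theorem~\ref{thmmaps}. Take a mixture of the pure states $x_i\otimes y_i$ with positive weights. It pairs to zero with the Hermitian form $p_\Phi$, so every decomposition of it uses only these product states. They are linearly independent, so the weights are unique.
\end{proof}

For symmetric states there is a matching upper bound. Let $\cK\subset\cP_n^*$ be the closed convex cone generated by the evaluations $\ev_p$, $p\in S^2$. The \textit{length} of $\ell\in\cK$ is the least number of atoms in a positive measure that represents $\ell$. In other words, it is the least number of nodes in a positive cubature formula for $\ell$. The separable states supported on the symmetric subspace of $(\C^2)^{\otimes n}$ are the mixtures of the states $(xx^*)^{\otimes n}$. So they are the normalized elements of $\cK$, and the two notions of length agree. Let $C(n)$ be the largest length in $\cK$.

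\begin{thm}\label{thmlength}
For $n\ge6$ we have $N(n)\le C(n)\le U(n)$. In particular,
$$C(n)=\tfrac34n^2-n+2\qquad\mbox{for every even }n\ge6 .$$
\end{thm}

\begin{proof}
The lower bound follows from Theorem~\ref{thmpoly}, as in Corollary~\ref{corlength}. For the upper bound we write $U=U(n)$ and proceed in three steps. The first uses the optimization argument of Riener and Schweighofer~\cite{RS}.

\textit{Measures on a curve.} Let $E$ be the real zero set of a square-free $h\in\cP_j$ whose irreducible factors all have infinitely many real zeros. We claim that every element of the cone generated by $\{\ev_p:p\in E\}$ has length at most $j(n+1)$. Elements of length at most a given number form a closed set, so we may assume that $\ell$ lies in the relative interior of this cone.

Choose $G\in\cP_{n+1}$ which does not agree with an element of $\cP_n$ on any component of the curve $h=0$. A general $G$ has this property. Among the measures on $E$ that represent $\ell$, take one minimizing the integral of $G$. The minimal value is a convex homogeneous function of $\ell$, so it has a subgradient $G_0\in\cP_n$ at our relative interior point. Then $G-G_0$ is nonnegative on $E$ and vanishes on the support of the minimizing measure.

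Each zero of $G-G_0$ on $E$ is either a local minimum at a smooth point or a singular point of the curve. So it has intersection multiplicity at least two. The total intersection number is $2j(n+1)$, and the claim follows.

\textit{Boundary points.} Let $\ell$ lie on the boundary of $\cK$. Then $\ell(f)=0$ for some nonnegative $f\neq0$ in $\cP_n$, and every representing measure is supported on the zeros of $f$.

Suppose that $f$ has infinitely many zeros. Factors with infinitely many real zeros occur in $f$ with even multiplicity. So $f=h^2f_1$, where $h\in\cP_j$ is a product of such factors, $1\le j\le n/2$, and $f_1\in\cP_{n-2j}$ has finitely many zeros. By the first step and Theorem~\ref{thmupper}, the length of $\ell$ is at most
$$j(n+1)+U(n-2j)=U-j(2n-3j-3).$$
This is less than $U$ unless $(n,j)=(6,3)$. In that case $f_1$ is constant, and the length is at most $21<U(6)$.

If $f$ has finitely many zeros, it has at most $U$ of them. So a boundary point has length at most $U$. When the length equals $U$, all representing measures are supported on the same $U$ points. The representing measure is then unique, for otherwise we could move along the difference of two of them until a weight vanishes.

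\textit{Interior points.} Suppose that an interior point $\ell$ of $\cK$ has length greater than $U$. For $p\in S^2$, let $\ell_p=\ell-\lambda(p)\ev_p$ be the point where the ray from $\ell$ in the direction $-\ev_p$ leaves $\cK$. It depends continuously on $p$. By the second step, $\ell_p$ has length exactly $U$ and a unique representing measure. The point $p$ is not one of its atoms, since otherwise $\ell$ would have length at most $U$.

By uniqueness and compactness, the measure depends continuously on $p$. Its $U$ atoms therefore form a covering space of $S^2$, which is trivial. We obtain continuous maps $\varphi_1,\varphi_2\colon S^2\to S^2$ such that $p$, $\varphi_1(p)$ and $\varphi_2(p)$ are always distinct. Project $\varphi_1(p)$ and $\varphi_2(p)$ stereographically from $p$ to the plane $p^\perp$, and take the difference of the images. This is a continuous tangent vector field on $S^2$ without zeros, which is impossible.
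\end{proof}

\begin{rmk}{\rm
We have not closed the gap of one for general odd $n$. For $n=3$ the maximal number of zeros is $N(3)=5$, since by Harnack's inequality a curve of genus $4$ has at most five ovals. For states on $\C^2\otimes\C^n$, Corollary~\ref{corlength} gives only a lower bound on the maximal length.
}\end{rmk}

\end{document}
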